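\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\CN}{\mathrm{C}^2_{\mathrm{nb}}}

\title{On the Expressive Power of Constant-Size Local Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In local certification, a prover writes a certificate on every vertex of a
network, and each vertex inspects its own certificate and those of its
neighbors. On labeled paths, anonymous vertices with certificates of constant
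size verify exactly the regular languages. Bousquet, Feuilloley, Valenzuela,
and Zeitoun recently asked for a description of the corresponding graph
properties, in general or on specific classes, that does not mention
certification.

We give two such descriptions. On graphs of bounded degree, these properties
are the projections of first-order classes that are closed under covers. In
particular, a first-order property has certificates of constant size as soon as
it has any certificates at all. On arbitrary graphs, they are the properties
definable in existential monadic two-variable logic with quantifiers that count
neighbors.

We also refute two natural alternatives. A property can be closed under covers
and definable in existential monadic second-order logic, and still require
certificates of $\Omega(\sqrt n)$ bits. And a property can have nondeterministic
communication complexity $O(k)$ across all cuts of $k$ edges, and still require
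$\Theta(\log\log n)$ bits.
\end{abstract}

\section{Introduction}

A run of a finite automaton can be read as a proof that a word belongs to a
language. The proof assigns a bounded amount of information to each position,
and it is checked by comparing adjacent positions. The languages that have such
proofs can also be described without speaking of proofs, by monadic second-order
logic \cite{Buchi,Elgot} or by the Myhill--Nerode theorem.

\emph{Local certification} \cite{KKP,GS} carries this kind of proof from words
to networks. A prover assigns certificates to the vertices of a graph, every
vertex looks at its neighborhood, and the graph is accepted if no vertex
objects. The \emph{local complexity} of a property is the number of bits per
vertex that the prover needs. The model closest to finite automata is the
anonymous one with verification radius one, and its constant-size regime has
received much attention lately \cite{BFVZ,CCK,MV}; see \cite{MRST} for a variant
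with alternating provers.

In \cite{BFVZ}, Bousquet, Feuilloley, Valenzuela, and Zeitoun show that the
analogy with automata has limits. On labeled paths, constant local complexity
amounts to regularity. On general graphs, it does not even suffice to certify
that the number of vertices is even. They go on to ask (Open Problem~3):
\begin{quote}
``Can we characterize the properties that have constant local complexity without
referring to local certification? In general graphs, or even in specific graph
classes?''
\end{quote}

Three necessary conditions are known. The first goes back to Angluin
\cite{Angluin}: an anonymous verifier that accepts a graph accepts all of its
covers. If certificates may be arbitrarily long, closure under a suitable notion
of cover is also sufficient \cite{FHK}. Second, on graphs of bounded degree,
certificates of constant size can be quantified as sets of vertices, so the
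property is definable in existential monadic second-order logic (EMSO). For
connections between local verification and logic, see \cite{GS,Hella,Reiter}.
Third, two players who hold the two sides of a cut of $k$ edges can check the
property with $O(k)$ nondeterministic bits. This underlies the usual lower-bound
arguments \cite{GS}, and it generalizes the Myhill--Nerode condition. Its
counterpart over the complex numbers, an exponential bound on the rank of
connection matrices, characterizes the partition functions of edge-coloring
models, up to a normalization \cite{Schrijver}.

In this paper, we answer the question in terms of logic. For graphs of bounded
degree, a property has constant local complexity if, and only if, it is defined
by an EMSO sentence whose first-order kernel is preserved under covers
(Theorem~\ref{thm:main}). For graphs of arbitrary degree, the kernel is taken
from a two-variable logic instead (Theorem~\ref{thm:general}). In both cases,
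the sentence is read on possibly disconnected graphs and says that every
component has the property.

One would like to simplify the first result by asking only that the property
itself be closed under covers. For monadic SNP and inverse homomorphisms, such a
step is possible \cite{FV}. We show that it fails here, with a lower bound of
$\Omega(\sqrt n)$ bits (Theorem~\ref{thm:covers}). We also show that the
condition on cuts is not sufficient (Theorem~\ref{thm:cuts}). The question of
\cite{BFVZ} is open-ended, and we should be clear about what remains: our
characterizations are logical, and we do not obtain one in the style of Myhill
and Nerode.

The proof for bounded degree combines Hanf's Theorem with certificates that
describe neighborhoods. Hanf's Theorem has long served to translate logic into
graph automata \cite{Thomas}. Bollig and Leucker \cite{BL}, for message sequence
charts, and Bollig \cite{Bollig}, for words with two nesting relations, let an
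automaton guess neighborhoods and use colors to keep overlapping ones apart. In
those structures, a cycle that has been guessed is forced to close. In an
arbitrary graph, it may unfold. We show that nothing worse can happen: every
neighborhood of an accepted graph occurs in a finite cover of the graph for
which the certificates were made. Here we use distance colorings, as do
H\"aggkvist and Hell \cite{HH}, and the completion of immersions to covers due
to M.~Hall and Stallings \cite{Hall,Stallings}. The proof for arbitrary degree
is more elementary, and is close to the usual normal form for two-variable logic
\cite{GOR}. Both counterexamples are built from grids.

\paragraph{Outline of the paper.}
Section~\ref{sec:model} defines verifiers, covers, and cut complexity.
Section~\ref{sec:logic} fixes the logic and recalls Hanf's Theorem. The
characterization for bounded degree is proved in Section~\ref{sec:main}, and
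Section~\ref{sec:grids} contains the two counterexamples.
Section~\ref{sec:general} deals with graphs of arbitrary degree, and
Section~\ref{sec:open} lists some questions.

\section{Local Certification}\label{sec:model}

A \emph{graph} over a finite alphabet $\Sigma$ is a finite, nonempty, simple,
undirected graph $G=(V,E)$ together with a labeling $\lambda\colon V\to\Sigma$.
Homomorphisms preserve labels, and classes of graphs are closed under
isomorphism. We write $G\uplus H$ for the disjoint union.

A \emph{property} $\Pp$ is a class of connected graphs. By $\Pp^*$, we denote
the class of graphs all of whose components belong to $\Pp$. A class has
\emph{bounded degree} if one number bounds the degrees of all its members.

\subsection{Verifiers}

Let $C$ be a set of \emph{certificates}. Given an assignment
$\gamma\colon V\to C$, the \emph{view} of a vertex $v$ consists of the pair
$(\lambda(v),\gamma(v))$ and the multiset of the pairs $(\lambda(w),\gamma(w))$,
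where $w$ ranges over the neighbors of $v$. Thus, a vertex has no identifier,
and it does not see edges between its neighbors.

\begin{defi}
A \emph{verifier} over $C$ is a set $\V$ of views. It \emph{accepts} $G$ with
$\gamma$ if the view of every vertex is in $\V$. The class of graphs accepted
with some assignment is denoted by $\Lang(\V)$. We say that $\V$
\emph{certifies} $\Pp$ if $\Lang(\V)=\Pp^*$.

The \emph{local complexity} of $\Pp$ is at most $b(n)$ if some verifier over
$\{0,1\}^*$ certifies $\Pp$ and accepts every member of $\Pp$ with at most $n$
vertices using certificates of length at most $b(n)$.
\end{defi}

Components are accepted independently, so $\V$ certifies $\Pp$ as soon as it
gives the right answer on connected graphs. Constant local complexity means that
$\Pp$ is certified over a finite set $C$. No computability assumption is made on
$\V$.

\begin{lem}\label{lem:union}
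Consider finitely many verifiers over finite sets of certificates. Suppose that
they accept only graphs from $\Pp^*$, and that every member of $\Pp$ is accepted
by one of them. Then $\Pp$ has constant local complexity.
\end{lem}

\begin{proof}
Add the index of a verifier to each certificate. A vertex checks that its
neighbors carry the same index, and then applies that verifier.
\end{proof}

\subsection{Covers, Switches, and Cuts}

A graph $H$ is a \emph{cover} of $G$ if there is a surjective homomorphism
$p\colon H\to G$ that maps the neighbors of each vertex $v$ bijectively onto the
neighbors of $p(v)$. Covers need not be connected. In particular, a disjoint
union of covers of $G$ is a cover of $G$.

\begin{lem}[cf.\ \cite{Angluin}]\label{lem:lift}
For every verifier $\V$, the class $\Lang(\V)$ is closed under covers.
\end{lem}

\begin{proof}
If $G$ is accepted with $\gamma$, use $\gamma\circ p$ on $H$. Then $v$ has the
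same view as $p(v)$.
\end{proof}

The next operation is standard in lower bounds for certification \cite{KKP}. Let
$uv$ and $u'v'$ be edges on four distinct vertices such that $uv'$ and $u'v$ are
not edges. To \emph{switch} them is to replace them by $uv'$ and $u'v$. The
following is immediate.

\begin{lem}\label{lem:switch}
If $u$ and $u'$ agree in label and certificate, and so do $v$ and $v'$, then the
switch does not change any view.
\end{lem}

A \emph{$k$-fragment} is a graph with $k$ additional dangling edges, numbered
from $1$ to $k$, each attached to one vertex. Two $k$-fragments $F,F'$ are glued
to $F\cdot F'$ by fusing dangling edges that have the same number.

\begin{defi}
The \emph{cut complexity} of $\Pp$ at $k$ is $\log_2N$, where $N$ is the least
number of pairs $(A_i,B_i)$ of classes of $k$-fragments with the following
property. Whenever $F\cdot F'$ has no parallel edges,
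\[
F\cdot F'\in\Pp^* \iff F\in A_i \text{ and } F'\in B_i \text{ for some } i .
\]
\end{defi}

Constant local complexity implies cut complexity $O(k)$. In fact, it is enough
that certificates be short on average.

\begin{lem}\label{lem:expected}
Let a verifier over $\{0,1\}^*$ certify $\Pp$, and let $c$ be a constant.
Suppose that every graph in $\Pp^*$ has a random accepted assignment in which
the certificate of each vertex has expected length at most $c$. Then $\Pp$ has
cut complexity $O(k)$.
\end{lem}

\begin{proof}
A \emph{transcript} gives a label and a certificate for both ends of each of the
$k$ edges, where the certificates have total length at most $2ck$. There are
$2^{O(k)}$ transcripts. For a transcript $\sigma$, let $A_\sigma$ contain the
fragments that have an assignment which agrees with $\sigma$ on the first ends,
and under which every vertex accepts when the second ends are read from
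$\sigma$. Define $B_\sigma$ symmetrically.

A graph glued from members of $A_\sigma$ and $B_\sigma$ is accepted. Conversely,
if $F\cdot F'\in\Pp^*$, then linearity of expectation yields an accepted
assignment whose restriction to the cut is a transcript.
\end{proof}

\section{Existential Monadic Logic and Hanf's Theorem}\label{sec:logic}

First-order (FO) formulas over $\Sigma$ use equality, adjacency, and a unary
predicate for each letter. A class of graphs is \emph{FO-definable} if it is the
class of models of an FO sentence.

Let $\Gamma$ be another finite alphabet. The \emph{projection} of a class $\K$
of graphs over $\Sigma\times\Gamma$ is obtained by erasing the second components
of all labels. A class is \emph{EMSO-definable} if it is defined by a sentence
$\exists X_1\ldots\exists X_m\,\varphi$ with set variables $X_i$ and a
first-order \emph{kernel} $\varphi$. Taking $\Gamma=\{0,1\}^m$, we see that
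these classes are the projections of FO-definable classes.

The \emph{$r$-sphere} of $G$ around $v$ is the subgraph induced by the vertices
at distance at most $r$ from $v$, with $v$ as a distinguished center. We use
Hanf's Theorem in the following form.

\begin{thm}[\cite{Hanf,FSV}]\label{thm:hanf}
For every FO sentence $\varphi$ and every $\Delta\in\N$, there are $r,t\ge1$
with the following property. Let $G,H$ be graphs of degree at most $\Delta$.
Suppose that every isomorphism type of $r$-spheres occurs equally often in $G$
and $H$, or at least $t$ times in both. Then $G\models\varphi$ if, and only if,
$H\models\varphi$.
\end{thm}

\section{Constant-Size Certificates vs.\ Logic}\label{sec:main}

\subsection{The Main Result}

By Lemma~\ref{lem:lift}, a verifier that accepts $G$ cannot exclude any sphere
that occurs in a cover of $G$. The following proposition says that, with
certificates of bounded size, it can exclude all the others.

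\begin{prop}\label{prop:sphere}
Fix an alphabet and numbers $\Delta,r\ge1$. There is a finite set $C$ such that
every graph $G$ of degree at most $\Delta$ has a verifier $\V_G$ over $C$ with
the following properties:
\begin{enumerate}[\rm(i)]
\item every view in $\V_G$ has at most $\Delta$ neighbors;
\item $G\in\Lang(\V_G)$;
\item every $r$-sphere of a graph in $\Lang(\V_G)$ is isomorphic to an
$r$-sphere of some cover of $G$.
\end{enumerate}
\end{prop}

We postpone the proof to Section~\ref{sec:sphere} and first derive the
characterization.

\begin{thm}\label{thm:main}
For a property $\Pp$ of bounded degree, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\Pp$ has constant local complexity.
\item $\Pp^*$ is the projection of an FO-definable class that is closed under
covers.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Pp$ be a property over $\Sigma$ of degree at most $\Delta$.

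Assume (1), and let $\V$ certify $\Pp$ over a finite set $C$. Regard a graph
with an accepted assignment as a graph over $\Sigma\times C$. Only finitely many
views occur in these graphs, so they form an FO-definable class. Its projection
is $\Pp^*$, and it is closed under covers by the proof of Lemma~\ref{lem:lift}.

Now assume (2). Let $\K$ be the class, over $\Sigma\times\Gamma$, and let
$\varphi$ define it. All members of $\K$ have degree at most $\Delta$. Take $r$
and $t$ from Theorem~\ref{thm:hanf}, and consider the verifiers $\V_G$ for
$G\in\K$. By (i), only finitely many of them are distinct. We read each as a
verifier for graphs over $\Sigma$, with certificates from $\Gamma\times C$. By
(ii), every member of $\Pp$ is accepted by one of them.

In view of Lemma~\ref{lem:union}, it remains to show that, for $G\in\K$, the
projection of every $H\in\Lang(\V_G)$ is in $\Pp^*$. For each vertex $v$ of $H$,
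use (iii) to choose a cover $G_v$ of $G$ that contains the $r$-sphere of $H$
around $v$ as one of its $r$-spheres. Let $F$ be the disjoint union of $t$
copies of each $G_v$. Then $F$ is a cover of $G$, so $F\in\K$.

Every sphere type of $H$ occurs at least $t$ times in $F$, and the other types
occur equally often in $F$ and $F\uplus H$. By Theorem~\ref{thm:hanf},
$F\uplus H\in\K$. The projection of $F\uplus H$ therefore belongs to $\Pp^*$.
Hence, so does the projection of $H$.
\end{proof}

For first-order properties, the theorem leaves nothing between constant local
complexity and impossibility.

\begin{cor}\label{cor:fo}
Let $\Pp$ have bounded degree, and let $\Pp^*$ be FO-definable. The following
are equivalent:
\begin{enumerate}[\rm(1)]
\item $\Pp$ has constant local complexity.
\item Some verifier, with arbitrary certificates, certifies $\Pp$.
\item $\Pp^*$ is closed under covers.
\end{enumerate}
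\end{cor}

\begin{proof}
Clearly, (1) implies (2). Lemma~\ref{lem:lift} leads from (2) to (3), and
Theorem~\ref{thm:main}, with a one-letter alphabet $\Gamma$, from (3) to (1).
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sphere}}\label{sec:sphere}

\subsubsection{The Construction}

Let $\Sigma$ be the alphabet, and let $G$ have degree at most $\Delta$. A ball
of radius $2r+2$ in $G$ has at most $D=(\Delta+1)^{2r+2}$ vertices. We can
therefore choose greedily a coloring
\[
\chi\colon V(G)\to\Sigma\times\{1,\dots,D\}
\]
whose first component is the label, and which separates any two vertices at
distance at most $2r+2$. In particular, $\chi$ is injective on every ball of
radius $r+1$.

The \emph{trace} of a walk $u_0\dots u_j$ of length $j$ is the word
$\chi(u_0)\dots\chi(u_j)$. Let $\gamma(u)$ be the set of traces of the walks of
length at most $r+1$ that start in $u$. These sets belong to a finite set $C$
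that does not depend on $G$.

Let $\V_G$ consist of the views that occur in $G$ under $\gamma$. Properties (i)
and (ii) are then clear.

\subsubsection{Every Accepted Sphere Immerses into $G$}

Let $H$ be accepted by $\V_G$ with an assignment $\gamma'$. The set $\gamma'(v)$
contains exactly one word of length one, which we take as the color $\chi'(v)$
of $v$. Traces in $H$ refer to these colors.

Every vertex of $H$ has the view of a vertex of $G$. Therefore, its color
determines its label, and its neighbors have pairwise distinct colors. It
follows that a walk in $H$ is determined by its first vertex and its trace.

\begin{claim}\label{cl:traces}
For every vertex $v$ of $H$, the set $\gamma'(v)$ consists of the traces of the
walks of length at most $r+1$ that start in $v$.
\end{claim}

\begin{proof}
We prove this for walks of length $j$, for all $v$ at once, by induction on $j$.
The case $j=0$ is the definition of $\chi'$.

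Let $1\le j\le r+1$, and let $u$ be a vertex of $G$ with the same view as $v$.
The words of length $j+1$ in $\gamma(u)=\gamma'(v)$ are the words $\chi(u)w$,
where $w$ has length $j$ and lies in the certificate of a neighbor of $u$. The
neighbors of $v$ carry the same certificates as those of $u$. By induction,
these words $w$ are exactly the traces of walks of length $j-1$ that start in a
neighbor of $v$.
\end{proof}

Fix a vertex $v$ of $H$, and let $S$ be its $r$-sphere.

\begin{claim}\label{cl:immersion}
There is a homomorphism $f\colon S\to G$ that is injective on the neighborhood
in $S$ of every vertex. Moreover, if $w$ is at distance less than $r$ from $v$,
then $f$ maps the neighbors of $w$ onto the neighbors of $f(w)$.
\end{claim}

\begin{proof}
Choose $u$ in $G$ with $\gamma(u)=\gamma'(v)$. For $w\in S$, fix a shortest walk
$\pi_w$ from $v$ to $w$. By Claim~\ref{cl:traces}, a walk from $u$ has the same
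trace. Let $f(w)$ be its last vertex. This is the only vertex of color
$\chi'(w)$ within distance $r+1$ of $u$. As $f$ preserves colors, it preserves
labels and is injective on neighborhoods.

Let $ww'$ be an edge of $S$. The walk $\pi_w$ followed by $w'$ has length at
most $r+1$, so a walk from $u$ has the same trace. Its last two vertices have
the colors $\chi'(w)$ and $\chi'(w')$, so they are $f(w)$ and $f(w')$. Thus, $f$
preserves edges.

Finally, let $\pi_w$ have length less than $r$, and let $y$ be a neighbor of
$f(w)$. The trace of $\pi_w$ followed by $\chi(y)$ belongs to $\gamma(u)$. Hence
it is the trace of a walk from $v$. That walk extends $\pi_w$, and it ends in a
neighbor $w'\in S$ of $w$ with $f(w')=y$.
\end{proof}

\subsubsection{Completing the Immersion to a Cover}

The last step is the argument of \cite{Hall,Stallings}, arranged so that $S$
receives no new edges.

\begin{claim}\label{cl:hall}
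There is a cover $\widetilde G$ of $G$ that contains $S$ as an induced subgraph,
and whose covering map extends $f$.
\end{claim}

\begin{proof}
Above each vertex $a$ of $G$, put a fiber of $2|S|$ vertices with the label of
$a$. The fiber consists of $f^{-1}(a)$ and of new vertices, so it has at least
$|S|$ new vertices.

Consider an edge $ab$ of $G$. Since $f$ is injective on neighborhoods, the edges
of $S$ above $ab$ form a matching between the two fibers. Match each unmatched
vertex of $S$ in either fiber to a new vertex in the other fiber. The vertices
that remain are new, and both fibers have equally many of them. Match them
arbitrarily.

Doing this for every edge of $G$ gives a cover. No edge has been added between
two vertices of $S$.
\end{proof}

By Claim~\ref{cl:immersion}, a vertex at distance less than $r$ from $v$ already
has its full degree in $S$. It thus has no further neighbors in $\widetilde G$.
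Consequently, the $r$-sphere of $\widetilde G$ around $v$ is $S$. This proves
(iii) and completes the proof of Proposition~\ref{prop:sphere}.

\section{Grids and Two Conditions That Do Not Suffice}\label{sec:grids}

\subsection{Meshes and Rectangles}

Both counterexamples concern structures that resemble grids, except that their
squares need not close.

\begin{defi}
A \emph{mesh} is a finite nonempty set of \emph{cells}, each carrying a bit,
with three partial injections $e$ (east), $s$ (south), and $z$. A cell is
\emph{top} if it has no $s$-preimage, \emph{bottom} if it has no $s$-image,
\emph{left} if it has no $e$-preimage, and \emph{right} if it has no $e$-image.
We require that $v$ and $e(v)$ agree on being top and on being bottom, and that
$v$ and $s(v)$ agree on being left and on being right. A \emph{corner} is a cell
that is both top and left.
\end{defi}

An equation between terms in $e,s,z$ is understood to say that both sides are
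defined. A cell $v$ is \emph{fixed} if $z(v)=v$.

We identify a mesh with a graph of degree at most $6$. Cells are vertices,
labeled by their bits. For each $f\in\{e,s,z\}$ and each cell $v$ on which $f$
is defined, we join $v$ to $f(v)$ by an \emph{$f$-path} with two new inner
vertices, labeled $f_1$ and $f_2$ in this order. At a fixed cell, the $z$-path
is a triangle.

Meshes form an FO-definable class. A cover of a mesh is again a mesh. The
covering map commutes with $e,s,z$, and it preserves and reflects the four
boundary conditions. Switching the middle edges of the $z$-paths that leave $v$
and $v'$ exchanges the values $z(v)$ and $z(v')$.

A \emph{rectangle} of size $(h,k)$ is a map $\rho$ from
$\{0,\dots,h\}\times\{0,\dots,k\}$ to the cells such that $\rho(0,0)$ is a
corner and, whenever the indices are in range,
\[
\rho(i+1,j)=s(\rho(i,j)),\qquad \rho(i,j+1)=e(\rho(i,j)).
\]
Row $0$ then consists of top cells, and column $0$ of left cells. A rectangle is
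determined by its \emph{last cell} $\rho(h,k)$. Indeed, $h$ and $k$ are the
numbers of times that $s^{-1}$ and $e^{-1}$ can be applied to this cell, and all
other cells are obtained from it by taking preimages.

\begin{lem}\label{lem:rect}
The cells that lie in rectangles form the least set $R$ satisfying these rules:
\begin{enumerate}[\rm(R1)]
\item Every corner is in $R$.
\item If $v\in R$ is top and $e(v)$ exists, then $e(v)\in R$. If $v\in R$ is
left and $s(v)$ exists, then $s(v)\in R$.
\item If $e(v),s(v)\in R$ and $s(e(v))=e(s(v))$, then $s(e(v))\in R$.
\end{enumerate}
\end{lem}

\begin{proof}
A set satisfying the rules contains $\rho(i,j)$, by induction on $i+j$.
Conversely, the set of cells of rectangles clearly satisfies (R1) and (R2). For
(R3), consider the rectangles with last cells $e(v)$ and $s(v)$. Both extend the
unique rectangle with last cell $v$, by one column and by one row, respectively.
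Together with $s(e(v))$, they form a rectangle.
\end{proof}

\subsection{Closure under Covers and EMSO-Definability}

A \emph{conflict} in a mesh is a pair of rectangles $\rho,\rho'$ of the same
size $(h,k)$ such that
\begin{enumerate}[(a)]
\item $z(\rho(i,j))=\rho'(i,j)$ whenever $i=0$ or $j=0$,
\item the cell $s(\rho(h,0))$ exists and is fixed, and
\item the cells $\rho(h,k)$ and $\rho'(h,k)$ carry different bits.
\end{enumerate}
Let $\Pp_1$ be the class of connected meshes without a conflict. Then $\Pp_1^*$
is the class of all meshes without a conflict.

Informally, the $z$-paths join two sheets along their borders, and a fixed cell
selects one row on which the sheets must agree. An EMSO sentence has to compare
only that row. A verifier of radius one cannot make sure that a cell is fixed,
and so has to be prepared for every row.

\begin{thm}\label{thm:covers}
The class $\Pp_1^*$ has bounded degree, is closed under covers, and is
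EMSO-definable. However, $\Pp_1$ has local complexity $\Omega(\sqrt n)$.
\end{thm}

\begin{proof}
A covering map sends rectangles to rectangles and preserves (a)--(c). A conflict
in a cover thus yields a conflict in the covered mesh. This gives closure under
covers.

\medskip\noindent\emph{Definability.}
We quantify sets of cells $R,L,D,D',B_0,B_1,B'_0,B'_1$. Besides (R1)--(R3), we
require the following, for $b\in\{0,1\}$:
\begin{enumerate}[(1)]
\item If $t$ and $z(t)$ are distinct corners, then $t\in L$.
\item Let $v\in L$, and suppose that $v$ is top and $f=e$, or that $v$ is left
and $f=s$. If $z(f(v))=f(z(v))$, then $f(v)\in L$.
\item If $v\in L$ is left and $s(v)$ is fixed, then $v\in D$ and $z(v)\in D'$.
\item If $v\in D$ and $e(v)\in R$, then $e(v)\in D$. The same holds for $D'$.
\item If $v\in D$ carries the bit $b$, then $v\in B_b$. If $s(v)\in B_b$, then
$v\in B_b$. The same holds for $D'$ and $B'_b$.
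\item No top cell $v\in L$ satisfies both $v\in B_b$ and $z(v)\in B'_{1-b}$.
\end{enumerate}
These conditions are first-order. We show that they can be satisfied exactly if
there is no conflict.

Suppose that $\rho,\rho'$ is a conflict, and that the sets satisfy all
conditions up to (5). The corners of $\rho$ and $\rho'$ are distinct, since
otherwise $\rho=\rho'$, contrary to (c). All cells of both rectangles are in
$R$. By (1) and (2), row $0$ and column $0$ of $\rho$ are in $L$. By (3) and
(4), row $h$ of $\rho$ is in $D$, and row $h$ of $\rho'$ is in $D'$. By (5), the
two bits at position $(h,k)$ are passed up to $\rho(0,k)$ and $\rho'(0,k)$. So
(6) fails.

Conversely, take the least sets that satisfy all conditions up to (5). The set
$R$ is given by Lemma~\ref{lem:rect}. The set $L$ consists of the cells
$f^i(t)$, with $f\in\{e,s\}$, such that $t$ and $z(t)$ are distinct corners and
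\[
z(f^l(t))=f^l(z(t))\qquad\text{for all } l\le i .
\]
Say that a corner $t$ \emph{selects} $h$ if $s^h(t)\in L$ and $s^{h+1}(t)$ is
fixed. A corner selects at most one number. Indeed, if it selected $h<h'$, we
would have
\[
s^{h+1}(t)=z(s^{h+1}(t))=s^{h+1}(z(t)),
\]
and injectivity of $s$ would give $t=z(t)$.

By induction on the rules, each cell of $D$ is the last cell of a rectangle of
some size $(h,k)$ whose corner selects $h$. Each cell of $D'$ is the last cell
of a rectangle of some size $(h,k)$ with corner $z(t)$, where $t$ selects $h$.
Each cell of $B_b$, respectively $B'_b$, lies in the last column of such a
rectangle whose last cell carries $b$.

Now let (6) fail at $v$. Write $v=e^k(t)$ with a corner $t$, so that
$z(v)=e^k(z(t))$. We obtain a rectangle with corner $t$ and last bit $b$, and a
rectangle with corner $z(t)$ and last bit $1-b$. Both have size $(h,k)$, where
$h$ is the number selected by $t$. As $v$ and $s^h(t)$ are in $L$, condition (a)
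holds. The two rectangles form a conflict.

\medskip\noindent\emph{The lower bound.}
For a binary $m\times m$ matrix $M$, let $G_M$ be the ordinary grid on the cells
$\{0,\dots,m+1\}\times\{0,\dots,m\}$. The cell $(i,j)$ carries $M_{ij}$ if
$1\le i,j\le m$, and $0$ otherwise. Let $z$ be the identity on row $0$ and
column $0$, and undefined elsewhere. There is only one corner, so $G_M\in\Pp_1$.

The graph $G_M$ has $O(m^2)$ vertices, of which $4m+4$ are inner vertices of
$z$-paths. Suppose that a verifier accepts all $G_M$ with certificates of length
at most $\ell$, where
\[
(\ell+1)(4m+4)<m^2 .
\]
Then two distinct matrices $M,M'$ receive the same certificates on these $4m+4$
vertices. Choose $(h,k)$ with $M_{hk}\ne M'_{hk}$.

In $G_M\uplus G_{M'}$, switch the middle edges of corresponding $z$-paths at all
cells of row $0$ and at the cells $(1,0),\dots,(h,0)$. By
Lemma~\ref{lem:switch}, the resulting mesh is accepted. The cell $(h+1,0)$ of
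$G_M$ is still fixed, so the two rectangles of size $(h,k)$ form a conflict.
Hence, the verifier does not certify $\Pp_1$. It follows that $\Omega(m)$ bits
are needed.
\end{proof}

Each of the conditions in this proof involves only cells at bounded distance
from each other. So $\Pp_1$ does have certificates of constant size if a vertex
may inspect its sphere of a suitable constant radius.

\subsection{Linear Cut Complexity}

Call a rectangle \emph{closed} if its last cell is both bottom and right. Its
last row then consists of bottom cells, and its last column of right cells. Its
set of cells is therefore closed under $e$, $s$, and their inverses. In
particular, distinct closed rectangles are disjoint.

A \emph{twist} is a closed rectangle $\rho$ with $z(\rho(0,j))=\rho(i,0)$ for
some $i$ and $j$. Let $\Pp_2$ be the class of connected meshes without a twist.

The example rests on a familiar fact about shift graphs: their chromatic number
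is unbounded \cite{EH}, whereas their fractional chromatic number is bounded.
The upper bound uses the first position at which two names differ, as in
\cite{CV}.

\begin{thm}\label{thm:cuts}
The property $\Pp_2$ has bounded degree and cut complexity $O(k)$. Its local
complexity is $\Theta(\log\log n)$.
\end{thm}

\begin{proof}
\emph{The verifier.}
Consider meshes with two sets of cells, $R$ and $T$, that satisfy (R1)--(R3) and
the following rules:
\begin{enumerate}[(T1)]
\item If $v\in R$ is bottom and right, then $v\in T$.
\item If $e(v)\in T$ or $s(v)\in T$, then $v\in T$.
\end{enumerate}
By Lemma~\ref{lem:rect}, the least possible $T$ is the union of the closed
rectangles.

We regard $R$ and $T$ as additional labels. The resulting class is FO-definable,
and a graph belongs to it exactly if all its components do. It is closed under
covers: if the premise of a rule holds in a cover, it holds in the covered mesh,
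and the conclusion lifts. By Corollary~\ref{cor:fo}, the class is certified with
a constant number of bits.

The prover supplies $R$, $T$, and these bits. In addition, every cell of $T$
receives a \emph{row tag} and a \emph{column tag} from $\N\times\{0,1\}$, with
numbers written in binary. The verifier checks the following:
\begin{enumerate}[(1)]
\item If $v,e(v)\in T$, their row tags agree. If $v,s(v)\in T$, their column
tags agree.
\item If $v\in T$ is top and $z(v)\in T$ is left, the column tag of $v$ equals
the row tag of $z(v)$.
\item The two tags of a cell are different.
\end{enumerate}
Radius one suffices for this. Both inner vertices of a path receive copies of
the relevant data of its two ends, and the copies are compared along the path.

Suppose that an accepted mesh had a twist with $z(\rho(0,j))=\rho(i,0)$. All
cells of $\rho$ are in $T$. By (1) and (2), the two tags of $\rho(i,j)$ would be
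equal, contrary to (3). So only meshes in $\Pp_2^*$ are accepted.

\medskip\noindent\emph{The certificates.}
Take a mesh without a twist, and choose $R$ and $T$ minimal. Give the closed
rectangles pairwise distinct names $w_\rho\colon\N\to\{0,1\}$ with
$w_\rho(0)=0$.

Suppose that $z$ maps a top cell $v$ of a closed rectangle $\rho$ to a left cell
of a closed rectangle $\rho'$. Then $\rho\ne\rho'$. Let $d$ be the first
position at which their names differ. The column of $v$ and the row of $z(v)$
both get the tag
\[
(d,w_\rho(d))=(d,1-w_{\rho'}(d)).
\]
As $z$ is a partial injection, no row or column is tagged twice. All other
columns get $(0,0)$, and all other rows get $(0,1)$.

Checks (1) and (2) succeed by construction. In a closed rectangle $\rho$, every
column tag has the form $(d,w_\rho(d))$, and every row tag has the form
$(d,1-w_\rho(d))$. So (3) succeeds as well, and the verifier certifies $\Pp_2$.

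In a mesh with at most $n$ vertices, we can choose names that differ within
their first $O(\log n)$ positions. This gives certificates of $O(\log\log n)$
bits. Alternatively, choose all bits $w_\rho(d)$ with $d\ge1$ independently and
uniformly at random. The names are then almost surely distinct, and the number
in any given tag is at least $d\ge1$ with probability at most $2^{1-d}$. A
certificate contains at most four tags, so its expected length is bounded by a
constant. By Lemma~\ref{lem:expected}, the cut complexity is $O(k)$.

\medskip\noindent\emph{The lower bound.}
Take $N$ disjoint grids with cells $(a,i,j)$, where $1\le a\le N$ and
$0\le i,j\le N$. All bits are $0$. Put
\[
z(a,0,b)=(b,a,0)\qquad\text{for } 1\le a<b\le N .
\]
This mesh is connected, has $O(N^3)$ vertices, and has no twist.

Let a verifier certify $\Pp_2$, and fix an accepted assignment with certificates
of length at most $\ell$. For $a<b$, let $q(a,b)$ be the pair of certificates on
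the inner vertices of the $z$-path that leaves $(a,0,b)$.

For $a<b<c$, we have $q(a,b)\ne q(b,c)$. Otherwise, we could switch the two
middle edges and obtain an accepted mesh with $z(b,0,c)=(b,a,0)$, which has a
twist.

Now let $Q_a=\{q(a,b)\mid b>a\}$. For $a<b$, we have
$q(a,b)\in Q_a\setminus Q_b$. The $N$ sets $Q_a$ are thus distinct, and $q$
takes at least $\log_2N$ values. Hence $2(\ell+1)\ge\log_2\log_2N$.
\end{proof}

\section{Graphs of Unbounded Degree}\label{sec:general}

Theorem~\ref{thm:main} does not survive without the bound on the degree.

\begin{exa}
Over a one-letter alphabet, the triangle-free graphs form an FO-definable class
that is closed under covers. Suppose that a verifier over a finite set $C$
accepts all of them. Take a triangle-free graph of chromatic number greater than
$2|C|$ \cite{Mycielski}, together with an accepted assignment.

Some vertex $u$ has two neighbors $v,w$ with the same certificate as $u$. For
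otherwise, each certificate class would induce a graph of degree at most one,
and $2|C|$ colors would suffice. Take three copies of the graph. Delete the
edges $u_iv_i$ and $u_iw_i$, and add the edges $v_iw_i$ and the triangle
$u_1u_2u_3$. No view changes, so a graph with a triangle is accepted.
\end{exa}

We obtain a characterization by restricting the kernel to two variables. At the
same time, the logic must be able to count neighbors in an arbitrary way, since
verifiers can.

\begin{defi}
The logic $\CN$ has the two variables $x,y$, the atomic formulas of FO, the
Boolean connectives, and the counting quantifiers $\exists^{\ge j}$. In
addition, for every $m\ge1$ and every $A\subseteq\N^m$, it has formulas
\[
\mathsf{N}_A\,y\,(\psi_1,\dots,\psi_m).
\]
Such a formula has the free variable $x$. It holds at a vertex $v$ if
$(n_1,\dots,n_m)\in A$, where $n_i$ is the number of neighbors $w$ of $v$ for
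which $\psi_i(v,w)$ holds. The roles of $x$ and $y$ may be exchanged.
\end{defi}

The counting quantifiers range over the whole graph, so formulas of $\CN$ need
not be local.

\begin{thm}\label{thm:general}
For every property $\Pp$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $\Pp$ has constant local complexity.
\item $\Pp^*$ is defined by a sentence $\exists X_1\ldots\exists X_m\,\varphi$
with $\varphi\in\CN$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Quantify a partition of the vertices according to their
certificates. For each possible label and certificate of $x$, one quantifier
$\mathsf N_A$ expresses that the view of $x$ is accepted. This gives (2).

Now assume (2). We treat the $X_i$ as part of the labels, and speak of
\emph{expanded} graphs. As graphs are nonempty, we may prefix $\varphi$ with a
vacuous $\exists^{\ge1}x$. Let $t\ge1$ bound the numbers $j$ in its counting
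quantifiers.

Let $\Phi$ be the set of subformulas of $\varphi$ that begin with a quantifier.
Each has at most one free variable and can thus be evaluated at a vertex. A
\emph{type} is a label of an expanded graph together with a subset of $\Phi$.
The \emph{true type} of a vertex consists of its label and the members of $\Phi$
that hold at it.

Consider an expanded graph with any assignment $\tau$ of types that agrees with
the labels. Call $w$ \emph{remote} from $v$ if it is neither $v$ nor a neighbor
of $v$. The \emph{datum} of $v$ consists of
\begin{enumerate}[$\bullet$]
\item the type $\tau(v)$,
\item the multiset of the types of its neighbors, and
\item for each type, the number of remote vertices of that type, truncated at
$t$.
\end{enumerate}

\begin{claim}\label{cl:types}
Suppose that the datum of every vertex also occurs in some expanded graph that
carries its true types. Then $\tau$ assigns the true types.
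\end{claim}

\begin{proof}
Let $\theta\in\Phi$, and assume by induction that $\tau$ is correct about all
smaller members of $\Phi$. A formula directly below the outer quantifier of
$\theta$ is a Boolean combination of atoms and of such smaller formulas. Its
truth at $(v,w)$ is determined by $\tau(v)$, by $\tau(w)$, and by whether $w$ is
equal to, adjacent to, or remote from $v$.

Hence, the truth of $\theta$ at $v$ is a function of the datum of $v$. The same
function applies in a graph that carries its true types, and there its value is
the one recorded in the type. So $\tau(v)$ is correct about $\theta$.
\end{proof}

Let $F$ be an expanded graph that satisfies $\varphi$, with its true types. A
type is \emph{common} in $F$ if it occurs in more than $t$ components. A
component is \emph{ordinary} if all its types are common. The \emph{profile} of
$F$ records which types are common and, for every other type, its number of
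occurrences truncated at $t$. There are finitely many profiles.

For each profile $\pi$ that occurs, we define a verifier $\V_\pi$ whose
certificates are types. It accepts the views that occur, with true types as
certificates, in an ordinary component of some model of $\varphi$ with profile
$\pi$. We check the two hypotheses of Lemma~\ref{lem:union}.

Let $G\in\Pp$. The disjoint union of any number of copies of $G$ is in $\Pp^*$,
and so has an expansion that satisfies $\varphi$. The number of components that
are not ordinary is at most $t$ times the number of types. With enough copies,
one of them is ordinary. Thus, $G$ is accepted by some $\V_\pi$.

Conversely, let $\V_\pi$ accept $H$ with an assignment $\tau$. Expand $H$ by the
labels recorded in $\tau$, and take a model $F_0$ of $\varphi$ with profile
$\pi$. On $F_0\uplus H$, combine $\tau$ with the true types of $F_0$. Only types
that are common according to $\pi$ occur on $H$.

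A vertex of $F_0$ keeps its datum, because it already had at least $t$ remote
vertices of each common type. A vertex $v$ of $H$ has the view of a vertex $u$
in an ordinary component of some model with profile $\pi$. Both $u$ and $v$ have
at least $t$ remote vertices of each common type. For both, all vertices of the
other types are remote, and their truncated numbers are given by $\pi$. So $u$
and $v$ have the same datum.

By Claim~\ref{cl:types}, the assigned types are the true types of $F_0\uplus H$.
Those on $F_0$ contain $\varphi$, so $F_0\uplus H\models\varphi$. After erasing
the sets $X_i$, this graph belongs to $\Pp^*$. Therefore, $H\in\Pp^*$.
\end{proof}

\section{Open Problems}\label{sec:open}

Theorems~\ref{thm:covers} and~\ref{thm:cuts} use different properties. We do not
know whether the necessary conditions become sufficient when taken together. Let
$\Pp$ have bounded degree and cut complexity $O(k)$, and let $\Pp^*$ be
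EMSO-definable and closed under covers. Must $\Pp$ have constant local
complexity?

The property $\Pp_2$ has certificates of constant expected length. It would be
interesting to know whether this is the only way to achieve linear cut
complexity, that is, whether Lemma~\ref{lem:expected} has a converse for
properties of bounded degree.

Finally, how large can the local complexity be for an EMSO-definable property of
bounded degree that is closed under covers? Theorem~\ref{thm:covers} gives
$\Omega(\sqrt n)$, an exponent that comes from the ratio between the area and
the perimeter of a grid.

\end{document}
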